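\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newtheorem{conv}[thm]{Notation}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cone}{\mathcal{C}^1}
\newcommand{\jet}{\mathrm{jet}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}[1]{\langle #1\rangle}

\title[Low degree approximation of random real complete intersections]{Super-exponential bounds for the low degree approximation of random real complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

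\begin{document}
\begin{abstract}
Let $X$ be a real projective manifold of dimension $n$, with $m$ real Hermitian line bundles of positive curvature. We show that, for every $\alpha\in(0,1)$, the real locus of a Gaussian random complete intersection of degree $d$ is isotopic to that of a complete intersection of degree at most $\alpha d$, outside an event of probability at most $\exp(-cd^{n+1}/\log^n d)$. The earlier bounds are at best $e^{-cd}$, even for Kostlan polynomials. For small $\alpha$ the exponent $n+1$ is optimal. The isotopy can be taken polynomially small, and for such isotopies a logarithmic factor is unavoidable when $m<n$. The metrics need only be smooth, and approximation remains possible down to degree $C\sqrt{d\log d}$.
\end{abstract}
\maketitle

\section{Introduction}
The real locus of a random complete intersection of large degree can usually be defined, up to isotopy, by equations of smaller degree. In this paper we determine, up to a logarithmic factor in the exponent, how unlikely it is that the degree cannot be divided by a given large constant.

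\subsection{Real loci and degree}
Let $X$ be a smooth connected complex projective variety of dimension $n$, defined over $\R$, with $\R X\neq\emptyset$. Let $L_1,\dots,L_m$ be real ample line bundles on $X$, where $1\le m\le n$. We write
$$\R H_d=\R H^0(X,\oplus_{i=1}^mL_i^d),$$
and $\R Z_s\subset\R X$ for the real zero locus of $s\in\R H_d$. We fix a Riemannian metric on $\R X$.

\begin{defn}[Exceptional sections]
Two subsets of $\R X$ are \emph{isotopic} if a path of diffeomorphisms of $\R X$ starting at the identity carries one onto the other. They are \emph{$\epsilon$-isotopic} if, along some such path, every point stays at distance less than $\epsilon$ from its initial position.

Let $\cE_{d,\ell}$ be the set of $s\in\R H_d$ such that $\R Z_s$ is not isotopic to $\R Z_{s'}$ for any $s'\in\R H_\ell$ vanishing transversally along $\R X$. For $a>0$, the larger set $\cE^a_{d,\ell}\supset\cE_{d,\ell}$ is defined in the same way, with ``$d^{-a}$-isotopic'' in place of ``isotopic''.
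\end{defn}

We always take $\ell\equiv d \bmod 2$. This cannot be avoided in general: for $m=1$, the homology class of $\R Z_s$ is dual to $d\,w_1(\R L_1)$.

\subsection{Probability measure}
Each $L_i$ carries a smooth real Hermitian metric $h_i$ of positive curvature $\omega_i$. As in \cite{anc}, we put
$$\|s\|^2=\sum_{i=1}^m\int_X|s_i|^2_{h_i^d}\frac{\omega_i^n}{n!},\qquad \mathrm d\mu_d(s)=\pi^{-N_d/2}e^{-\|s\|^2}\mathrm ds,$$
where $N_d=\dim\R H_d=O(d^n)$. For $\mathcal O(1)$ on $\mathbf P^n$ with the Fubini--Study metric, this gives systems of Kostlan polynomials.

\subsection{Statements of the main results}
\begin{thm}\label{main}
Let $a>0$.
\begin{enumerate}
\item For every $\alpha\in(0,1)$ there is $c>0$ such that, for $d$ large and $\alpha d\le\ell\le d$ with $\ell\equiv d\bmod 2$,
$$\mu_d(\cE_{d,\ell})\le\mu_d(\cE^a_{d,\ell})\le\exp\Big(-c\,\frac{d^{n+1}}{\log^nd}\Big).$$
\item More generally, there are $b,c,C>0$ such that, for $d\geq2$ and $C\sqrt{d\log d}\le\ell\le d$ with $\ell\equiv d\bmod2$,
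$$\mu_d(\cE^a_{d,\ell})\le\exp\bigg(-c\,\frac{\ell^2}{d}\Big(1+\Big(\frac\ell d\Big)^b\frac d{\log d}\Big)^n\bigg).$$
\end{enumerate}
\end{thm}

This strengthens the main theorem of Ancona \cite[Theorem 1.2]{anc}, whose hypersurface case is in \cite{anc5}. There the bound is $O(d^{-\infty})$, for $\alpha$ close enough to $1$. When $d-\ell$ is fixed it is $O(e^{-c\sqrt d\log d})$, or $O(e^{-cd})$ for analytic metrics. For Kostlan polynomials, Diatta and Lerario \cite{diatta} and Breiding, Keneshlou and Lerario \cite{breiding} reach the degree $C\sqrt{d\log d}$, with bounds of the form $e^{-c\ell^2/d}$. Point (2) extends these bounds to every $X$ and all smooth metrics, and improves them as soon as $\ell\geq d^{1-\epsilon}$, for a small $\epsilon>0$. To our knowledge, no bound better than $e^{-cd}$ was available for $\mu_d(\cE_{d,\ell})$ in arbitrary dimension, even on $\mathbf P^n$.

The bound of point (1) applies to every isotopy invariant property that cannot occur in degree at most $\alpha d$. By the Smith--Thom inequality, having total Betti number at least $\epsilon d^n$ is such a property. So the theorem also strengthens the rarefaction estimates of \cite[Theorem 1.4]{anc}, which go back to Gayet and Welschinger \cite{gwexp}.

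Our second result shows that point (1) is close to optimal.

\begin{thm}\label{lower}
Let $a>0$. There are $\alpha_1,C>0$ such that, for $d$ large and $\sqrt d\le\ell\le\alpha_1d$,
$$\mu_d(\cE_{d,\ell})\geq\exp(-Cd^{n+1})\qquad\text{and}\qquad\mu_d(\cE^a_{d,\ell})\geq\exp\Big(-C\frac{d^{n+1}}{\log^{n-m}d}\Big).$$
\end{thm}

Thus, if $\ell/d\to\alpha\in(0,\alpha_1)$, both probabilities are $\exp(-d^{n+1-o(1)})$.

\begin{oss}
For $m<n$, the second inequality shows that some power of $\log d$ is needed in the bound for $\cE^a_{d,\ell}$. We do not determine the exact power. We also do not know whether $\mu_d(\cE_{d,\ell})\le e^{-cd^{n+1}}$ for $\ell\geq\alpha d$; for $m<n$, a proof would have to use isotopies that are not polynomially small. We make no claim of optimality when $\ell=o(d)$.
\end{oss}

\subsection{Idea of the proof of Theorem \ref{main}}
The method of \cite{diatta,breiding,anc5,anc} is to approximate $s$ with an error smaller than its distance to the discriminant. One almost singular point defeats this method, and such a point occurs with probability $e^{-O(d)}$. To go further we must treat sections that are extremely close to the discriminant, possibly almost singular along sets of positive dimension. For $\ell=\alpha d$, there are three steps.
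\begin{itemize}
\item We approximate $s$ in low degree with error $e^{-cd}$. This is accurate enough outside the set $K\subset\R X$ where $s$ is almost singular.
\item Outside an event of probability $e^{-cdk^n}$, some polynomial $Q$ of degree $k$ is exponentially small on $K$. Near $K$, the section $s$ then matters only modulo a power $Q^\nu$.
\item After a small algebraic change of variables, \emph{every} section of degree $d$ is congruent modulo $Q^\nu$, up to a unit, to a section of much smaller degree. The quotient has size $d^{O(d)}$. To absorb it we take $\nu$ of order $\log d$, and hence $k$ of order $d/\log d$.
\end{itemize}
The second and third steps contain the new arguments. The principle that a function matters only modulo an ideal attached to its singularities goes back to Tougeron \cite{tougeron}. Changes of coordinates are used to lower the degree of a plane singularity by Shustin \cite{shustin}.

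\subsection{Organization of the paper}
Sections \ref{secapprox}, \ref{secsing} and \ref{secdiv} carry out the three steps. In Section \ref{secproof} we combine them, and then prove Theorem \ref{lower}.

\begin{conv}
The letters $c,C$ denote positive constants which may change from line to line. They depend only on $X$, the $(L_i,h_i)$, the number $a$ and auxiliary choices made once and for all. The degree $d$ is always large. All $\mathcal C^j$-norms are taken on $\R X$, using the Chern connections. We use two standard facts.
\begin{itemize}
\item By Cauchy's estimates on balls of radius $d^{-1/2}$, we have $\sup_X|s|+\|s\|_{\mathcal C^2}\le d^C\|s\|$.
\item Every real $1$-jet of norm $1$ at a point of $\R X$ is the jet of some $s\in\R H_d$ with $\|s\|\le d^C$. This follows from the existence of peak sections, see \cite{tian} and \cite[Section 3.1]{anc}.
\end{itemize}
\end{conv}

\section{Polynomial approximation of real sections}\label{secapprox}
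In this section we represent sections by polynomial maps on an affine open set containing $\R X$. We then approximate these maps in low degree (Proposition \ref{approx}).

\subsection{An affine model}
Let $\mathcal A$ be the square of a real very ample line bundle. A sum of squares provides a real section $\sigma$ of $\mathcal A$ without real zeros. Put $U=X\setminus\{\sigma=0\}$. A real basis $\sigma,\sigma z_1,\dots,\sigma z_N$ of $H^0(X,\mathcal A)$ embeds $U$ as a closed subvariety of $\C^N$, with $\R X=U\cap\R^N$. We set $\la z=(1+|z|^2)^{1/2}$ and
$$\cP_j=\sigma^{-j}\,\R H^0(X,\mathcal A^j),\qquad\|P\|_j=\sup_{z\in U}|P(z)|\la z^{-j}.$$
The space $\cP_j$ contains the restrictions of the real polynomials of degree at most $j$, so $\dim\cP_j\geq\binom{j+n}n$. Cauchy's estimates give $\|P\|_{\Cone}\le C^{j+1}\|P\|_j$. By Riemann's extension theorem, a real rational function which is $O(\la z^j)$ on a dense Zariski open subset of $U$ belongs to $\cP_j$.

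Fix a large even integer $k_0$. Using sums of squares again, choose real sections $\sigma_i$ of $L_i^{k_0}$ which are divisible by $\sigma$ and have no real zeros. If $P\in\cP_j$, then $P\sigma_i^j$ is a global section of $L_i^{k_0j}$, of sup-norm at most $C^j\|P\|_j$. Choose also real regular sections $\eta_i$ of $L_i^{-2}$ over $U$ without real zeros.

Write $d=2d'+\bar d$ with $\bar d\in\{0,1\}$, and put $E_i=L_i^{\bar d}|_U$. Since $U$ is affine, each $E_i$ is a direct summand of a trivial real algebraic vector bundle. Hence $E=\oplus_iE_i$ is a subbundle of some $U\times\C^r$, and is the image of a real regular projector $\Pi(z)$ with $m$ diagonal blocks. An $m$-tuple such as $\eta=(\eta_1,\dots,\eta_m)$ acts by multiplication block by block.

\begin{lemma}[Sections and polynomials]\label{dictionary}
There is an integer $C_0$ with the following properties.
\begin{enumerate}
\item If $s\in\R H_d$, then $f_s:=\eta^{d'}s$ belongs to $\cP^r_{C_0d}$ and $\|f_s\|_{C_0d}\le C^d\|s\|$.
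\item For $\ell\geq C_0$ with $\ell\equiv d\bmod2$, there are real sections $\xi_i$ of $L_i^{\ell-\bar d}$, with $|\xi_i|\geq C^{-\ell}$ on a fixed neighborhood of $\R X$, such that the following holds. If $F\in\cP_j^r$ and $C_0(j+1)\le\ell$, then $\xi\Pi F\in\R H_\ell$ and $\|\xi\Pi F\|\le C^\ell\|F\|_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sections $\eta_i$, the inclusion $E\to U\times\C^r$ and the projection $\Pi$ onto $E$ have poles of finite order along $\{\sigma=0\}$. This gives (1). For (2), take $\xi_i=\sigma_i^{j'}\sigma_i'$. Here $\sigma_i'$ comes from a fixed finite list of real sections without real zeros, one for each even degree in $[k_0,2k_0)$. If $C_0$ is large, $j'$ exceeds the order of the pole of $\Pi F$.
\end{proof}

\subsection{Approximation after a change of variables}
Let $\Omega\Subset U$ be a fixed conjugation invariant open neighborhood of $\R X$; it is specified in Section \ref{secretr}. A holomorphic map $\phi:\Omega\to U$ is \emph{admissible} if it commutes with conjugation and $\sup_\Omega|\phi-\id|\le1/d$. Such a map restricts to a diffeomorphism of $\R X$ which is $\mathcal C^2$-close to the identity, and $\Pi(z):E_{\phi(z)}\to E_z$ is invertible for $z\in\R X$.

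For a smooth map $F:\R X\to\R^r$, define a smooth section $S_\phi F$ of $\oplus_i\R L_i^d$ over $\R X$ by
$$\Pi(z)\big[(\eta^{d'}S_\phi F)(\phi(z))\big]=\Pi(z)F(z).$$
The operator $S_\phi$ is linear and, for any $m$-tuple of functions $\lambda$,
\begin{equation}\label{transport}
S_\phi(f_s\circ\phi)=s,\qquad S_\phi\big((\lambda\circ\phi)F\big)=\lambda S_\phi F,\qquad\|\eta^{d'}S_\phi F\|_{\Cone}\le C\|F\|_{\Cone}.
\end{equation}
The zero locus of $S_\phi F$ is the image under $\phi$ of that of $\Pi F$. One of these two sections vanishes transversally if and only if the other does.

\begin{prop}\label{approx}
Let $1\le j\le d$, let $\phi$ be admissible and let $s\in\R H_d$. There are $G\in\cP_j^r$ and positive smooth functions $\lambda_1,\dots,\lambda_m$ on $\R X$ such that $\|\log\lambda_i\|_{\Cone}\le Cd$ and
$$\|\lambda^{-1}S_\phi G-s\|_{\Cone}\le d^Ce^{-cj^2/d}\|s\|.$$
\end{prop}
\begin{proof}
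Put $\varrho=c'j/d$, where the small constant $c'$ is chosen at the end. Let $U_\varrho$ be the $\varrho$-neighborhood of $\R X$ in $U$, for the Riemannian metric induced by $\C^N$.

We first normalize $f_s$. Extend the restriction of $\log|\eta_i|$ to $\R X$ to a smooth compactly supported function on $\R^N$. Let $\psi_i$ be its convolution with the centered Gaussian of variance $\varrho^2$. Then $\psi_i$ is a real entire function, its derivatives of order at most $2$ are bounded by $C$ on $\{|\mathrm{Im}\,z|\le\varrho\}$, and $\psi_i=\log|\eta_i|+O(\varrho^2)$ on $\R X$. The function $\log|\eta_i|-\mathrm{Re}\,\psi_i$ is invariant under conjugation, so its normal derivatives vanish along $\R X$. By Taylor's formula it is $O(\varrho^2)$ on $U_\varrho$. With $\lambda_i=e^{-d'\psi_i}$, we obtain $\|\log\lambda_i\|_{\Cone}\le Cd$ and
\begin{equation}\label{normalized}
\sup_{U_\varrho}|\lambda f_s|\le M:=d^Ce^{Cd\varrho^2}\|s\|,\qquad\|(\lambda\eta^{d'})^{-1}\|_{\Cone}\le Cd\,e^{Cd\varrho^2}.
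\end{equation}

The nearest point projection $\mathrm{pr}$ onto $\R X$ extends holomorphically to a neighborhood of $\R X$ in $\C^N$. Choose $R_0$ with $\R X\subset(-R_0,R_0)^N$. Let $\Gamma\subset(\R/2\pi\mathbf Z)^N$ be the preimage of $\R X$ under $\vartheta\mapsto R_0\cos\vartheta:=(R_0\cos\vartheta_i)_i$. Near $\Gamma$, set
$$H(\vartheta)=(\lambda f_s)\big(\phi\circ\mathrm{pr}(R_0\cos\vartheta)\big).$$
The inner map is uniformly Lipschitz and sends real points to $\R X$. Hence $H$ is holomorphic and bounded by $M$ on the polydiscs of radius $c\varrho$ centered in a fixed real neighborhood $\Gamma'$ of $\Gamma$.

For each integer $q\geq1$ there is a cutoff function $\chi_q$, supported in $\Gamma'$ and equal to $1$ near $\Gamma$, with $|\partial^\beta\chi_q|\le(Cq)^{|\beta|}$ for $|\beta|\le q$ \cite[Theorem 1.4.2]{hormander}. By averaging, we take it even in each variable. The formulas of Cauchy and Leibniz give $|\partial_i^q(\chi_qH)|\le M(C'q/\varrho)^q$ for a constant $C'$. Choose $q=\lfloor\varrho j/(eNC')\rfloor$. If $q<N+3$, then $j^2/d$ is bounded and $G=0$ works. Otherwise, the Fourier coefficient of $\chi_qH$ of index $\beta\ne0$ has norm at most
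$$Me^{-q}\big(j/(N|\beta|_\infty)\big)^q.$$

As $\chi_qH$ is even in each variable, its Fourier series is a series in the products $\prod_iT_{\beta_i}(z_i/R_0)$ of Chebyshev polynomials. These products have $\Cone$-norm $O(1+|\beta|^2)$. The terms with $|\beta|_\infty\le j/N$ therefore form a map $G\in\cP_j^r$ with
$$\|G-(\lambda f_s)\circ\phi\|_{\Cone}\le d^CMe^{-q}.$$
By \eqref{transport} and \eqref{normalized}, we get $\|\lambda^{-1}S_\phi G-s\|_{\Cone}\le d^Ce^{Cd\varrho^2-c\varrho j}\|s\|$. The constants in the exponential do not depend on $c'$, so it suffices to take $c'$ small.
\end{proof}

\section{The almost singular locus of a random section}\label{secsing}
We now show that the points where a random section is almost singular lie in a small sublevel set of a polynomial of low degree.

\begin{defn}[Pointwise distance to singular jets]
Let $s$ be a smooth section of $\oplus_i\R L_i^d$ over $\R X$. We denote by $\delta_s(x)$ the distance from $\jet_x(s)=(s(x),\nabla s(x))$ to the cone $\Sigma_x$ of the jets $(0,B)$ with $B$ not surjective. We put $\kappa=1/(8m(n+1))$.
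\end{defn}

A section vanishes transversally along $\R X$ if and only if $\delta_s>0$. By Bertini's theorem, this holds for almost every $s\in\R H_d$. Parallel transport preserves the cones $\Sigma_x$, so $\delta_s$ is $C\|s\|_{\mathcal C^2}$-Lipschitz.

\begin{prop}\label{smallset}
There is $C_1$ with the following property. Let $k\geq0$ be an integer and let $C_1(k+\log d)\le\Lambda\le d$. Outside a set of measure at most $\exp(-c\Lambda(1+k)^n)$, a section $s\in\R H_d$ satisfies $\delta_s>0$ and $\|s\|\le d^{n+1}$, and there is $Q\in\cP_k$ such that
\begin{equation}\label{Qsmall}
\|Q\|_k=1\qquad\text{and}\qquad|Q|\le\delta_s^\kappa\ \text{ on }\ K:=\{x\in\R X:\delta_s(x)\le e^{-\Lambda}\}.
\end{equation}
\end{prop}
\begin{proof}
The event $\|s\|>d^{n+1}$ has measure at most $2^{N_d/2}e^{-d^{2n+2}/2}$, which is negligible. Suppose that $\delta_s>0$, that $\|s\|\le d^{n+1}$, and that no $Q$ satisfies \eqref{Qsmall}. Then $K\ne\emptyset$ and
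\begin{equation}\label{norming}
\|Q\|_k\le\max_K|Q|\delta_s^{-\kappa}\qquad\text{for all }Q\in\cP_k.
\end{equation}

\emph{Step 1: weighted Fekete points.} Let $Q_1,\dots,Q_{n_k}$ be a basis of $\cP_k$. Choose $x_1,\dots,x_{n_k}\in K$ maximizing $|\det(Q_i(x_j))|\prod_j\delta_s(x_j)^{-\kappa}$. By \eqref{norming} the maximum is positive. Let $l_i\in\cP_k$ be the Lagrange basis of these points. Maximality gives $|l_i|\delta_s^{-\kappa}\le\delta_s(x_i)^{-\kappa}$ on $K$. Hence $\|l_i\|_k\le\delta_s(x_i)^{-\kappa}$.

\emph{Step 2: discretization.} For each $\delta$ in $\mathcal D=\{2^{-q}e^{-\Lambda}:q=0,1,\dots\}$, fix a $\delta$-net $\mathcal N_\delta$ of $\R X$ with at most $C\delta^{-n}$ points. Choose $\delta_j\in\mathcal D$ with $\delta_j/2<\delta_s(x_j)\le\delta_j$, and $y_j\in\mathcal N_{\delta_j}$ within distance $\delta_j$ of $x_j$. Then
\begin{equation}\label{event}
|\jet_{y_j}(s)|\le d^C\quad\text{and}\quad\delta_s(y_j)\le d^C\delta_j\qquad\text{for all }j.
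\end{equation}
Each entry of the matrix $\big(\delta_i^\kappa\,l_i(y_j)\,\delta_j^{-\kappa}\big)_{i,j}$ differs from that of the identity by at most $C^{k+1}\delta_j^{1-\kappa}$. This is less than $1/(2n_k)$ if $C_1$ is large. The matrix is thus invertible, and the rows of its inverse have $\ell^1$-norm at most $2$. It follows that
\begin{equation}\label{lagrange}
\text{the points $y_j$ have a Lagrange basis $l_j'\in\cP_k$ with }\|l_j'\|_k\le4\delta_j^{-\kappa}.
\end{equation}

\emph{Step 3: a fixed configuration.} Condition \eqref{lagrange} does not involve $s$. We fix a family $(\delta_j,y_j)_j$ satisfying it, and bound the probability of \eqref{event}. Let $\mathrm{ev}(s)=(\jet_{y_j}(s))_j$.

The section $(l_j'\sigma_i^k)^2$ of $L_i^{2k_0k}$ has zero $1$-jet at all the points of the family except $y_j$, where its norm is at least $C^{-k}$. Its sup-norm on $X$ and its $\Cone$-norm are at most $C^{k+1}\delta_j^{-2\kappa}$. We multiply it by a section of $L_i^{d-2k_0k}$ with a prescribed $1$-jet at $y_j$; note that $2k_0k\le d/2$. In this way, any unit jet at $y_j$, together with zero jets at the other points, is attained by an element of $\R H_d$ of norm at most $d^CC^k\delta_j^{-4\kappa}$.

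Doing this for orthonormal bases of the jet spaces, which have dimension $m(n+1)$, gives a right inverse $I$ of $\mathrm{ev}$. By the Cauchy--Schwarz and Hadamard inequalities, the density of the Gaussian vector $\mathrm{ev}(s)$ is at most
$$\det(\mathrm{ev}\,\mathrm{ev}^*)^{-1/2}\le\det(I^*I)^{1/2}\le\prod_j\big(d^CC^k\delta_j^{-1/2}\big).$$
If an $m\times n$ matrix is $\epsilon$-close to a matrix of rank less than $m$, one of its rows is $\sqrt m\,\epsilon$-close to the span of the others. So the jets at $y_j$ allowed by \eqref{event} have volume at most $d^C\delta_j^m\delta_j^{n-m+1}$. The probability of \eqref{event} is therefore at most $\prod_j\big(d^CC^k\delta_j^{n+1/2}\big)$.

\emph{Step 4: the union bound.} Summing over all families gives at most
$$\Big(\sum_{\delta\in\mathcal D}d^CC^k\delta^{1/2}\Big)^{n_k}\le e^{-\Lambda n_k/4},$$
provided $C_1$ is large. Since $n_k\geq c(1+k)^n$, the proposition follows.
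\end{proof}

\section{Lowering the degree modulo a polynomial}\label{secdiv}
This section is deterministic. Its purpose is to prove the following division statement, in which $d_1=C_0d$.

\begin{prop}\label{division}
Let $p,k,\nu$ be positive integers with $p\le d$ and $k\nu\le d$. Let $f\in\cP^r_{d_1}$, and let $Q\in\cP_k$ with $\|Q\|_k=1$. Then there are an admissible map $\phi$ with $\sup_\Omega|\phi-\id|\le d^{-a-1}$, an integer
$$j\le C\big(d/p+p^{N+2}k\nu\big),$$
and $P\in\cP_j^r$, $D\in\cP_j$ such that, on $\R X$,
$$P=u\,(f\circ\phi)+DR,\qquad D=u\gamma\,(Q\circ\phi)^\nu.$$
Here $u:\R X\to\R\setminus\{0\}$, $\gamma:\R X\to(0,\infty)$ and $R:\R X\to\R^r$ are real analytic, and
$$\|\log\gamma\|_{\Cone}\le Cd,\qquad\|R\|_{\Cone}\le d^{Cpd}\|f\|_{d_1}.$$
\end{prop}

The map $\phi$ will be one branch of an algebraic correspondence, and $P/D$ will be a weighted sum of $f/Q^\nu$ over all the branches. The model is the equation $w-z=tw^{p+1}$ in one variable, with $t$ small. One of its roots is close to $z$, and summing a polynomial in $w$ over all the roots divides its degree by $p+1$. We need a version of this on $X$ in which, over $\R X$, all the other branches avoid the zeros of $Q$.

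\subsection{An algebraic retraction}\label{secretr}
\begin{lemma}\label{retraction}
There exist the following objects, all defined over $\R$:
\begin{itemize}
\item a normal irreducible affine variety $V\subset\C^{N'}$, a finite surjective morphism $\pi:V\to\C^N$, and a morphism $\iota:U\to V$, such that $\pi\circ\iota=\id$ and $\pi$ is \'etale along $\iota(\R X)$;
\item a dominant rational map $\rho=\rho_1/\rho_0$ from $V$ to $U$, with $\rho_0,\rho_1$ regular, $\rho_0>0$ on $\iota(\R X)$, and $\rho\circ\iota=\id$;
\item a regular function $\theta$ and a regular matrix $B$ on $V\times U$, such that $\theta(\iota(z),z)>0$ for $z\in\R X$ and
\begin{equation}\label{bezoutian}
\theta(y,z)\,(y-\iota(z))=B(y,z)\,(\pi(y)-z).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Consider the normal bundle $\{(x,w)\in U\times\C^N:w-x\perp T_xU\}$, where $\perp$ refers to the standard bilinear form. It is smooth and irreducible of dimension $N$. Let $V_0$ be the open set where $(x,w)\mapsto w$ is \'etale. It contains $(x,x)$ for every $x\in\R X$.

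Let $\pi:V\to\C^N$ be the normalization of $\C^N$ in the function field of $V_0$. By Zariski's main theorem, $V_0$ is an open subset of $V$. The zero section is a rational map $\iota$ from $U$ to $V$ whose coordinates are integral over $\C[U]$, so it is a morphism. Put $\rho(x,w)=x$. For $\rho_0$, take a large power of the sum of the squares of real generators of the ideal of $V\setminus V_0$.

On $V\times U$, let $I_1\subset I_2$ be the ideals generated by the coordinates of $\pi(y)-z$ and of $y-\iota(z)$, respectively. They coincide near $(\iota(z),z)$ for $z\in\R X$, because $\pi$ is \'etale at $\iota(z)$. Take for $\theta$ the sum of the squares of real generators of the annihilator of $I_2/I_1$.
\end{proof}

From now on $w$ stands for $\pi(y)$. Since $\pi$ is finite, there is an integer $c_0\geq1$ with
\begin{equation}\label{growth}
|\rho_0|+|\rho_1|\le C\la w^{c_0},\qquad|\theta|+|B|\le C\la w^{c_0}\la z^{c_0}.
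\end{equation}
If $F\in\cP_j$, then $|\rho_0^j\,F\circ\rho|\le C^j\|F\|_j\la w^{c_0j}$. In particular $\rho_0^j\,F\circ\rho$ is regular on the normal variety $V$.

We choose $\Omega$ so small that, for $z\in\overline\Omega$, the map $\pi$ is \'etale at $\iota(z)$, and $\theta(\iota(z),z)$ and $\rho_0(\iota(z))$ have positive real part.

\begin{lemma}[A fiber avoiding the zeros of $Q$]\label{fiber}
Let $k\geq1$, let $Q\in\cP_k$ with $\|Q\|_k=1$, and put $q=\rho_0^k\,Q\circ\rho$. There is $o\in[-1,1]^N$ such that $|q(y)|\geq C^{-k}$ for every $y\in V$ with $|\pi(y)-o|\le ck^{-2}$.
\end{lemma}
\begin{proof}
The norm $\mathcal Q(w)=\prod_{\pi(y)=w}q(y)$, where points are counted with multiplicity, is a polynomial of degree at most $Ck$. Fix a small closed ball in $\C^N$ over which $\pi$ is unramified and such that, on each sheet, $\rho_0\neq0$ and $\rho$ is a submersion.

The functions $k^{-1}\log(|Q|\la z^{-k})$ are $\omega$-plurisubharmonic on $X$ for the Fubini--Study form $\omega$, and their maximum is $0$. Such functions form a bounded subset of $L^1(X)$, see \cite{gz}. Hence the mean of $\log|\mathcal Q|$ on the ball is at least $-Ck$. By Bernstein's inequality on the growth of polynomials, $\max_{[-1,1]^N}|\mathcal Q|\geq C^{-k}$.

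Let $o$ be a point of the cube where this maximum is attained. Markov's inequality gives $|\partial^\beta\mathcal Q(o)|\le(Ck^2)^{|\beta|}|\mathcal Q(o)|$. By Taylor's formula, $|\mathcal Q|\geq|\mathcal Q(o)|/2$ on the complex ball $|w-o|\le ck^{-2}$. Over this ball every factor $q(y)$ has modulus at most $C^k$, and the number of factors is fixed. So every factor has modulus at least $C^{-k}$.
\end{proof}

\subsection{The correspondence}
Let $o\in[-1,1]^N$ and $p\geq1$. Put
$$p_1=c_0+p+1,\qquad p_2=Np_1+c_0,\qquad M=d^{(a+5)p},\qquad\epsilon=M^{-p_2-2}.$$
For any constant $C$, the ratio $C^p/M$ tends to $0$ as $d\to\infty$, uniformly in $p$. For $(y,t,z)\in V\times\C^*\times U$, write
$$v=w-o,\qquad v^{p+1}=(v_i^{p+1})_{i\le N},\qquad J=\prod_{i=1}^N(1-tv_i^p),$$
and consider the system
\begin{equation}\label{system}
w-z=t\,v^{p+1},\qquad t\,(1-\epsilon t^{p_2})=\epsilon\,\theta(y,z)\,J^{p_1}.
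\end{equation}

\begin{lemma}[Branches of the correspondence]\label{branches}
\leavevmode
\begin{enumerate}
\item On the set of all solutions of \eqref{system} we have $|t|\la w^p=O(\la z)$, with a constant that may depend on $d$ and $p$.
\item For $z\in\Omega$ there is exactly one solution $(y_0(z),t_0(z))$ with $|t|\le M$. It is holomorphic in $z$ and commutes with conjugation. Moreover, uniformly in $z$, $o$ and $p$ as $d\to\infty$,
$$|y_0(z)-\iota(z)|\le1/M,\qquad t_0(z)/\epsilon=\theta(\iota(z),z)+o(1).$$
\item For $z\in\Omega$, every other solution satisfies $M<|t|\le M^2$ and $|w-o|\le Cd^{-5/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\zeta=|t|+\la z$. The first equation reads $v_i(1-tv_i^p)=z_i-o_i$. Treating the cases $|v_i|\le1$ and $|v_i|\geq1$ separately, we get $|t||v_i|^p\le C\zeta$. Thus both $|1-tv_i^p|$ and $|v_i||1-tv_i^p|$ are at most $C\zeta$, and
\begin{equation}\label{basic}
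|t|\la w^p\le C^p\zeta,\qquad|J|\la w\le C\zeta^N.
\end{equation}
Together with \eqref{growth}, this yields
\begin{equation}\label{basic2}
|\theta J^{p_1}|+|J^{p_1}Bv^{p+1}|\le C^p\zeta^{p_2}.
\end{equation}
The second equation now gives $|t|^{p_2+1}\le|t|/\epsilon+C^p\zeta^{p_2}$. If $|t|\geq\la z$ and $|t|^{p_2}\geq2/\epsilon$, this forces $|t|\le C^p$. So in all cases
\begin{equation}\label{tbound}
|t|\le C^p\la z+(2/\epsilon)^{1/p_2}.
\end{equation}
Point (1) follows from \eqref{basic} and \eqref{tbound}.

Let $z\in\Omega$, and consider a solution with $|t|\le M$. Then $|\epsilon t^{p_2}|\le1/2$, and $\theta\neq0$ because $t\neq0$. By \eqref{bezoutian} and \eqref{system},
$$y-\iota(z)=\frac{\epsilon J^{p_1}Bv^{p+1}}{1-\epsilon t^{p_2}}.$$
So \eqref{basic2} gives $|y-\iota(z)|+|t|\le C^pM^{-2}$.

Near $\iota(z)$ we use $w$ as a coordinate on $V$. In this coordinate, \eqref{system} says that $(w-z,t)$ is a fixed point of
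$$(w-z,t)\longmapsto\frac{\epsilon\,\theta J^{p_1}}{1-\epsilon t^{p_2}}\,(v^{p+1},1).$$
On a ball of radius $C^{-p}$ around the origin we have $|tv_i^p|\le1$, so there this map is holomorphic and bounded by $C^p\epsilon$. By Cauchy's estimates it is a contraction of the closed ball of radius $1/M$. Its unique fixed point in that ball depends holomorphically on $z$ and commutes with conjugation. At the fixed point, $t/\epsilon=\theta(\iota(z),z)+O(C^p/M)$, and in particular $t\neq0$. This proves (2).

Finally, suppose that $z\in\Omega$ and $|t|>M$. Since $p_2\geq4$, \eqref{tbound} gives $|t|\le M^2$. The first equation gives $M|v_i|^{p+1}\le|v_i|+C$. Hence $|v_i|\le1$, and then $|v_i|\le(C/M)^{1/(p+1)}\le Cd^{-5/2}$.
\end{proof}

\subsection{Taking the trace}
\begin{proof}[Proof of Proposition \ref{division}]
Take $q$ and $o$ from Lemma \ref{fiber}, and put $\phi=\rho\circ y_0$. By Lemma \ref{branches}(2), the map $\phi$ is admissible and $|\phi-\id|\le C/M\le d^{-a-1}$.

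The graph of $(y_0,t_0)$ over $\Omega$ is an open subset of the solution set of \eqref{system}. Its Zariski closure $Y$ in $V\times\C^*\times U$ is therefore a union of irreducible components of that set. Each of them has dimension $n$ and dominates $U$, and $Y$ is invariant under conjugation. Over a dense Zariski open set $U'\subset U$, the projection $Y\to U$ is a finite unramified covering, whose fibers consist of isolated solutions of \eqref{system}. For fixed $z$, the system consists of $N$ equations of degree $O(p)$ and one of degree $O(p^2)$ on $V\times\C$. By B\'ezout's inequality, the covering has at most $Cp^{N+2}$ sheets.

Put $d_2=\lceil c_0d_1/p\rceil\le Cd/p$, and consider the regular functions
$$\hat f=t^{d_2}\rho_0^{d_1}\,f\circ\rho,\qquad\hat q=t^{c_0k}q.$$
By \eqref{growth} and Lemma \ref{branches}(1), on $Y$ we have $\hat f=O(\la z^{d_2})$ and $\hat q=O(\la z^{c_0k})$. Let $\hat f_l,\hat q_l$ be their values at the points of $Y$ above $z\in U'$, and set
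$$P=\sum_l\hat f_l\prod_{l'\neq l}\hat q_{l'}^{\,\nu},\qquad D_1=\prod_l\hat q_l^{\,\nu}.$$
These are real and rational on $U$. They are $O(\la z^j)$ for some $j\le C(d/p+p^{N+2}k\nu)$. Hence $P\in\cP_j^r$ and $D_1\in\cP_j$.

For $z\in\Omega\cap U'$, give the index $0$ to the point $(y_0(z),t_0(z))$. Since $k\le d$, Lemmas \ref{fiber} and \ref{branches}(3) show that, for $l\neq0$,
$$C^{-k}\le|\hat q_l|\le C^kM^{2c_0k},\qquad|\hat f_l|\le M^{2d_2}C^d\|f\|_{d_1}.$$
By Riemann's extension theorem,
$$u_1=\prod_{l\neq0}\hat q_l^{\,\nu}\qquad\text{and}\qquad R_1=\sum_{l\neq0}\hat f_l/\hat q_l^{\,\nu}$$
extend holomorphically to $\Omega$. They are real on $\R X$, and $u_1$ has no zero. We have $P=u_1\hat f_0+D_1R_1$ and $D_1=u_1\hat q_0^{\,\nu}$. With $\beta=\rho_0\circ y_0$, the two required identities then hold for
$$u=u_1t_0^{d_2}\beta^{d_1},\quad\gamma=(t_0/\epsilon)^{c_0k\nu-d_2}\beta^{k\nu-d_1},\quad D=\epsilon^{d_2-c_0k\nu}D_1,\quad R=\epsilon^{c_0k\nu-d_2}R_1.$$

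On $\Omega$, the functions $t_0/\epsilon$ and $\beta$ take values in a fixed compact subset of the open right half-plane. Their exponents in $\gamma$ are $O(d)$. So $\gamma>0$ on $\R X$ and $\|\log\gamma\|_{\Cone}\le Cd$. Finally, since $(p_2+4)d_2\le Cd$,
$$\sup_\Omega|R|\le Cp^{N+2}M^{(p_2+4)d_2}C^{d}\|f\|_{d_1}\le d^{Cpd}\|f\|_{d_1}.$$
Cauchy's estimates give the bound on $\|R\|_{\Cone}$.
\end{proof}

\section{Proof of the main results}\label{secproof}
We first explain how to glue a section near its almost singular locus to an approximation of it elsewhere. We then prove Theorems \ref{main} and \ref{lower}.

\subsection{Pointwise stability of real sections}
In this subsection, $s$, $g$ and $h$ are smooth sections of $\oplus_i\R L_i^d$ over $\R X$, and $\delta_s>0$. The first lemma is a pointwise form of the isotopy lemma used in \cite{diatta,anc}.

\begin{lemma}\label{thom}
If $0<\epsilon\le1/2$ and $|\jet_x(h)|\le\epsilon\,\delta_s(x)$ for all $x\in\R X$, then $s+h$ vanishes transversally and its zero locus is $3\epsilon$-isotopic to that of $s$.
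\end{lemma}
\begin{proof}
Put $s_\tau=s+\tau h$ for $\tau\in[0,1]$. At a zero $x$ of $s_\tau$, the least singular value of $\nabla s_\tau(x)$ is $\delta_{s_\tau}(x)\geq\delta_s(x)/2$. The shortest vector $\xi$ with $\nabla_\xi s_\tau=-h(x)$ thus has norm at most $2\epsilon$. It depends smoothly on $(x,\tau)$ in the submanifold $\{s_\tau(x)=0\}$. Extend it to a time-dependent vector field on $\R X$ of norm less than $3\epsilon$. Its flow is the required isotopy.
\end{proof}

\begin{lemma}[Gluing]\label{gluing}
Let $k$ and $\Lambda$ be as in Proposition \ref{smallset}, with $C_1$ large enough, and let $Q$ satisfy \eqref{Qsmall}. Let $\nu$ be an even integer with $4/\kappa\le\nu\le d$, and put $A=e^{\kappa\Lambda\nu/4}$. Let $\varphi_1,\dots,\varphi_m$ be positive smooth functions, and assume that
$$\|\log\varphi_i\|_{\Cone}\le\kappa\Lambda\nu/8,\qquad\|g-s\|_{\Cone}\le e^{-4\Lambda}.$$
Then $s+AQ^\nu\varphi g$ vanishes transversally, and its zero locus is $3e^{-\Lambda}$-isotopic to that of $s$.
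\end{lemma}
\begin{proof}
Put $v_i=(A\varphi_i)^{1/\nu}Q$ and $\chi_i=v_i^\nu/(1+v_i^\nu)$. Then
$$s_i+AQ^\nu\varphi_ig_i=(1+v_i^\nu)\big(s_i+\chi_i(g_i-s_i)\big),$$
and the first factor is positive. So it suffices to apply Lemma \ref{thom} to $h=\chi(g-s)$.

We have $|v_i|\le e^{\kappa\Lambda/2}|Q|$ and $|\mathrm dv_i|\le C^{k+1}e^{\kappa\Lambda/2}$. As $\Lambda\geq C_1(k+\log d)$,
$$|\chi_i|+|\mathrm d\chi_i|\le(1+\nu|\mathrm dv_i|)\min(1,|v_i|^{\nu-1})\le e^\Lambda\min(1,|v_i|^{\nu-1}).$$
On $K$, \eqref{Qsmall} gives $|v_i|\le\delta_s^{\kappa/2}$, and so $|v_i|^{\nu-1}\le\delta_s$. Outside $K$ we have $1\le e^\Lambda\delta_s$. Thus $|\chi_i|+|\mathrm d\chi_i|\le e^{2\Lambda}\delta_s$ everywhere, and $|\jet_x(h)|\le e^{-\Lambda}\delta_s(x)$.
\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Theorem \ref{main}]
Point (1) is a special case of point (2). By enlarging the constant $C$ in (2), we may assume that $d$ and $\ell^2/(d\log d)$ are as large as we wish.

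Put $j=\lfloor\ell/(4C_0)\rfloor$ and $\Lambda=c_1\ell^2/d$. We fix $c_1\le1$ so small that the error in Proposition \ref{approx} is at most $e^{-4\Lambda}/2$ whenever $\|s\|\le d^{n+1}$. Next, put
$$p=\Big\lceil C_2\frac d\ell\Big\rceil,\qquad\nu=2\Big\lceil C_3\Big(\frac d\ell\Big)^3\log d\Big\rceil,\qquad k=\Big\lfloor c_4\Big(\frac\ell d\Big)^{N+6}\frac d{\log d}\Big\rfloor.$$
The constants $C_2,C_3\geq1$ and $c_4$ are chosen in this order.
\begin{itemize}
\item We take $C_2$ so large that the term $Cd/p$ in Proposition \ref{division} is at most $j/2$.
\item We have $\Lambda\nu\geq(c_1C_3/C_2)\,pd\log d$. We take $C_3$ so large that \eqref{absorb} below holds, with $A=e^{\kappa\Lambda\nu/4}$.
\item We have $p^{N+2}k\nu=O(c_4\ell)$ and $k\le c_4\ell^2/d$. We take $c_4$ so small that the term $Cp^{N+2}k\nu$ in Proposition \ref{division} is at most $j/2$, that $k\nu\le d$, and that $C_1k\le\Lambda/2$.
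\end{itemize}
Proposition \ref{smallset} applies to $k$ and $\Lambda$. Its exceptional set obeys the bound claimed in (2), with $b=N+6$. Let $s$ lie outside this set, and let $Q$ satisfy \eqref{Qsmall}. We must show that $s\notin\cE^a_{d,\ell}$.

If $k=0$, then $|Q|=1$, so $K$ is empty. Apply Proposition \ref{approx} with $\phi=\id$. Lemma \ref{thom} shows that $\Pi G$ vanishes transversally along $\R X$, with real zero locus $3e^{-\Lambda}$-isotopic to $\R Z_s$. Since $3e^{-\Lambda}\le d^{-a}$, Lemma \ref{dictionary}(2) provides the required section of degree $\ell$.

Suppose now that $k\geq1$. Proposition \ref{division}, applied to $f_s$ and $Q$, gives $\phi,P,D,u,\gamma,R$. Proposition \ref{approx}, applied with this $\phi$, gives $G$ and $\lambda$. Set
$$F=P+ADG\in\cP^r_{2j}.$$
On $\R X$ we have $F/u=f_s\circ\phi+A\gamma\,(Q\circ\phi)^\nu(G+R/A)$. By \eqref{transport},
$$S_\phi(F/u)=s+AQ^\nu\varphi g,\qquad\text{where}\quad\varphi_i=(\gamma\circ\phi^{-1})\lambda_i,\quad g=\lambda^{-1}S_\phi(G+R/A).$$
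We have $\|\log\varphi_i\|_{\Cone}\le Cd\le\kappa\Lambda\nu/8$. The bound on $R$ and Lemma \ref{dictionary}(1) give
\begin{equation}\label{absorb}
\|\lambda^{-1}S_\phi(R/A)\|_{\Cone}\le d^{Cpd}/A\le e^{-4\Lambda}/2,
\end{equation}
where $C$ does not depend on $C_3$ or $c_4$. Hence $\|g-s\|_{\Cone}\le e^{-4\Lambda}$. By Lemma \ref{gluing}, the section $S_\phi(F/u)$ vanishes transversally, and its zero locus $Z$ is $3e^{-\Lambda}$-isotopic to $\R Z_s$.

Since $C_0(2j+1)\le\ell$, Lemma \ref{dictionary}(2) gives a section $s'=\xi\Pi F\in\R H_\ell$. It vanishes transversally along $\R X$, and $\R Z_{s'}=\phi^{-1}(Z)$. The diffeomorphism $\phi^{-1}$ is $O(d^{-a-1})$-close to the identity in the $\Cone$ topology, so geodesic interpolation joins it to the identity through diffeomorphisms. As $3e^{-\Lambda}+O(d^{-a-1})<d^{-a}$, the loci $\R Z_s$ and $\R Z_{s'}$ are $d^{-a}$-isotopic.
\end{proof}

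\subsection{The lower bounds}
We use the barrier method of \cite{ns,gwlower}, with barriers built from the Chebyshev polynomials $T_j$, as in \cite{bk}.

\begin{proof}[Proof of Theorem \ref{lower}]
Fix $z_0\in\R X$ and real regular sections $e_i$ of $E_i$ with $e_i(z_0)\neq0$. Choose real affine functions $x_1,\dots,x_n$ on $\C^N$ which are coordinates on $U$ centered at $z_0$. After rescaling, they identify a small neighborhood $\Delta$ of $z_0$ with the closed polydisc of radius $4$. Let $\xi$ be given by Lemma \ref{dictionary}(2) in degree $d$. We denote by $\tilde s:\Delta\to\C^m$ the expression of $s\in\R H_d$ in the frame $(\xi_ie_i)_i$. Then $\sup_\Delta|\tilde s|\le C^d\|s\|$.

Let $j=\lfloor cd\rfloor$ with $c$ small, and let $g$ be one of the two maps
$$g_1=\Big(T_j(x_1),\dots,T_j(x_{m-1}),\sum_{i=m}^nT_j(x_i)^2-\frac12\Big),\qquad g_2=\big(T_j(x_1),\dots,T_j(x_m)\big).$$
By Lemma \ref{dictionary}(2), there are a constant $C_5\geq1$ and $s_0\in\R H_d$ with $\|s_0\|\le1$ and $\tilde s_0=e^{-C_5d}g$. For $q\in\{m,n\}$, put $B_q=[-2,2]^q\times[-d^{-a/2},d^{-a/2}]^{n-q}$. We claim that
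\begin{equation}\label{barrier}
\mu_d\Big\{s:\ \sup_{B_q}|e^{C_5d}\tilde s-g|<\frac14\Big\}\geq\exp\Big(-C\frac{d^{n+1}}{\log^{n-q}d}\Big).
\end{equation}

This event is $s_0+\mathcal W$, where $\mathcal W=\{\sup_{B_q}|\tilde s|<e^{-C_5d}/4\}$. Since $\mathcal W$ is symmetric, $\mu_d(s_0+\mathcal W)\geq e^{-1}\mu_d(\mathcal W)$. Let $H'\subset\R H_d$ be the subspace where the Taylor coefficient of $x^\beta$ in $\tilde s$ vanishes for every $\beta$ such that
$$\beta_1,\dots,\beta_q<C_6d\qquad\text{and}\qquad\beta_{q+1},\dots,\beta_n<C_6d/\log d.$$
Its codimension is $O(d^n/\log^{n-q}d)$. If $C_6$ is large, Cauchy's estimates give, for $s\in H'$,
$$\sup_{B_q}|\tilde s|\le C^d\big(2^{-C_6d}+e^{-aC_6d/2}\big)\|s\|\le e^{-2C_5d}\|s\|.$$
So $\mathcal W$ contains the product of the ball of radius $d^n$ in $H'$ and a ball of radius $e^{-Cd}$ in $H'^\perp$, both centered at $0$. The first has Gaussian measure at least $1/2$, and the second at least $\exp(-Cd\operatorname{codim}H')$. This proves \eqref{barrier}.

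\emph{The first inequality.} Take $g=g_1$ and $q=n$, and let $s$ belong to the event in \eqref{barrier}. The extrema of $T_j$ cut $[-1,1]^n$ into $j^n$ boxes. The functions $T_j(x_i)$ map each box homeomorphically onto $[-1,1]^n$. On the boundary of a box we have $|g_1|\geq1/2$, so $s$ has no zero there. The Poincar\'e--Miranda theorem, applied on the preimage of $[-1,1]^{m-1}\times[0,1]\times\{0\}$, gives a zero of $s$ inside the box. Hence $\R Z_s$ has at least $j^n$ connected components.

On the other hand, suppose that $s'\in\R H_\ell$ vanishes transversally along $\R X$. After a small perturbation its complex zero locus is smooth, with total Betti number $O(\ell^n)$ \cite[Proposition 2.2]{anc}. By the Smith--Thom inequality, $\R Z_{s'}$ has $O(\ell^n)$ components. So $s\in\cE_{d,\ell}$ if $\alpha_1$ is small.

\emph{The second inequality.} Take $g=g_2$ and $q=m$, and let $s$ belong to the event in \eqref{barrier}. Suppose that $s\notin\cE^a_{d,\ell}$. Then $\R Z_s=\Phi(\R Z_{s'})$, where $s'\in\R H_\ell$ vanishes transversally along $\R X$ and the diffeomorphism $\Phi$ moves points by less than $d^{-a}$. Let $W\subset X$ be the Zariski closure of the cube $I=[-3/2,3/2]^m\times\{0\}$; it has dimension $m$. By Lemma \ref{thom} we may perturb $s'$ and $\Phi$ so that $s'$ has finitely many zeros on $W$. Their number is then at most $\ell^m(L_1\cdots L_m\cdot W)=O(\ell^m)$.

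We have $\Phi(I)\subset B_m$. The map $(x_1,\dots,x_m)\circ\Phi:I\to\R^m$ is uniformly close to the identity, so it has degree one over $[-1,1]^m$. Consider the preimage under this map of one of the $j^m$ open boxes cut out by the extrema of $T_j$. On this open set, $g_2\circ\Phi$ has degree $\pm1$ at the origin, and its norm is at least $1$ on the boundary. So $\tilde s\circ\Phi$ has a zero in it. Therefore $s'$ has at least $j^m$ zeros on $I$, which is impossible if $\alpha_1$ is small.
\end{proof}

\end{document}
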